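\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\klk}{,\ldots,}

\begin{document}

\title{\bf The Hardness of Universal Elimination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elimination procedure is expected to remove quantifiers from a
polynomial equation system and to behave well when the parameters of
the system degenerate. Castro, Giusti, Heintz, Matera and Pardo showed
that these demands rule out polynomial running time: a universal
elimination procedure which computes Zariski closures and, without
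branching, parametric greatest common divisors is not polynomial,
whichever holomorphic encoding it uses for its outputs.

We give a short, self--contained proof of their theorem. It uses an
explicit formula with three parameters, Hilbert's Nullstellensatz, and
the fact that there are $d+1$ monomials of degree $d$ in two variables.
It needs no identification sequences, and it yields a better bound
under a weaker hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction. The basic example.}

The size of the answer to an elimination problem depends on what is
required at degenerate values of the parameters. As an illustration,
put $d:=2^n+1$ and consider over $\C$ the formula
\begin{equation}\label{formula}
\begin{split}
(\exists X_1)(\exists X_2)\big(\,U_1=X_1^d\ \wedge\ U_2=X_1^{d-1}X_2
\ &\wedge\ U_3=X_2^d\\
&\wedge\ Y^{d+1}=(X_1Y+X_2)^d\,\big).
\end{split}
\end{equation}
By repeated squaring it can be written with $O(n)$ symbols. The
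parameters $U_1,U_2,U_3$ range over a surface $S$. Where $U_1\neq0$, the
condition imposed on $Y$ is the vanishing of
$$P=Y^{d+1}-U_1\Big(Y+\frac{U_2}{U_1}\Big)^d.$$
So two numbers, $U_1$ and $U_2/U_1$, suffice to encode $P$. However,
the second one tends to infinity as we approach the point $(0,0,1)$ of
$S$. The $d+1$ lower coefficients of $P$ form a much longer code, which
has a limit at every point of $S$. We shall see that no shorter code
stays finite on all of $S$.

This observation is enough to prove the main theorem of Castro, Giusti,
Heintz, Matera and Pardo \cite[Section 5.4, Theorem 4]{CGHMP03}. In
informal terms it reads as follows (the exact statement is Theorem
\ref{main} below).
\smallskip

\noindent{\em No polynomial time procedure can perform all three of the
following tasks: eliminating a block of existential quantifiers,
finding equations for the Zariski closure of a constructible set, and
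producing a branching--free representation of a generically squarefree
parametric greatest common divisor.}

\subsection{Earlier lower bounds.}

Heintz, Matera, Pardo and Wachenchauzer \cite{HMPW98} obtained an
exponential lower bound for procedures whose output circuits are assumed
to be invariant, that is, to depend only on the problem instance and not
on the parameters describing it. Their method is to count independent
tangent directions at one degenerate point. Giusti and Heintz
\cite{GH01}, still working with circuits, derived the robustness needed
for this method from the ability to compute closures and greatest common
divisors. The extension to arbitrary holomorphic encodings is due to
\cite{CGHMP03}.

The proof in \cite{CGHMP03} starts from a family of polynomials on the
hypercube $\{0,1\}^n$ and takes as parameters their values at $4n+10$
points which form an {\em identification sequence}. It establishes the
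existence of such points by degree estimates and counting (Lemma 4 and
Corollary 1 there), the finiteness and birationality of the evaluation
map (Lemma 5), the linear independence of $2^n$ auxiliary polynomials
(Lemma 6), and a lower bound for robust procedures (Theorem 3). The
output of the given procedure is then restricted to a subvariety and
pulled back, so that this bound applies. The formula used has length
$O(n^2)$.

The shortest later treatments known to us are those of Heintz, Kuijpers
and Rojas Paredes \cite[Section 4]{HKR13}, for circuits, and of Bank et
al.\ \cite{BHMMPR16}, for general encodings. They rest on the theory of
geometrically robust maps of \cite{GHMS11}, and they still pass through
identification sequences. Their formulas have $O(n^2)$ parameters and
length $O(n^3)$.

\subsection{The r\^ole of the three monomials.}

From these works we keep the model, the plan of applying the three tasks
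in succession to one formula, and the principle that a large embedding
dimension forces a long code (see in particular \cite[Section
4]{CGHMP03}). We also keep the idea that a code which stays finite
becomes polynomial when pulled back to an affine space. Families built
from powers of a linear form were used as hard instances for
interpolation in \cite{GHMS11}. Our final count is the classical one
which shows that the cone over the rational normal curve of degree $d$
has embedding dimension $d+1$ at its vertex.

The simplification comes from the choice of formula (\ref{formula}). The
monomials $X_1^d$, $X_1^{d-1}X_2$ and $X_2^d$ determine all monomials of
degree $d$ through two evident identities, and these identities replace
the identification sequence and the study of the evaluation map. The
coefficients of $P$ are distinct monomials, so their linear independence
needs no proof. The lower bound is obtained on $S$ itself, so nothing
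has to be transferred from another model. We use no result of
\cite{CGHMP03}; in particular its Theorem 1, on encodings by values, is
neither needed nor reproved.
\medskip

Section \ref{notions} recalls the model. Section \ref{surface} bounds
the length of codes on the surface $S$. Section \ref{elimination}
identifies $P$ as a parametric greatest common divisor and deduces the
theorem.

\section{Notions and conventions.}\label{notions}

The definitions of this section are those of \cite[Sections 2.2 and
5.2]{CGHMP03}. Only the abbreviations ``centred'', ``finite on $S$'' and
``determined on $S$'' are added.

\subsection{Varieties and places.}

We write $\A^r$ for $\C^r$ and take closures in the Zariski topology.
Apart from elementary facts about factorization of polynomials, we use
only the Nullstellensatz \cite[Chapter IX, \S1]{Lang93}: for $k=\Q$ or
$k=\C$, if a polynomial over $k$ vanishes at all complex zeroes of an
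ideal of $k[Z_1\klk Z_r]$, then one of its powers lies in that ideal.

By a {\em place} of a field $K\supset\C$ we mean a place
$\varphi:K\to\C\cup\{\infty\}$ which is the identity on $\C$. Let
$S\subset\A^r$ be an irreducible closed subvariety defined over $\Q$. A
place $\varphi$ of $\C(S)$ is {\em centred} at $u\in S$ if its valuation
ring contains the local ring of $S$ at $u$. This is equivalent to
$\varphi(f)=f(u)$ for all $f\in\C[S]$, because evaluation at $u$ is the
only $\C$--algebra homomorphism from the local ring to $\C$.

\begin{definition}
A rational function $f\in\Q(S)$ is called {\em finite on $S$} if
$\varphi(f)\neq\infty$ for every $u\in S$ and every place $\varphi$
centred at $u$. It is called {\em determined on $S$} if, in addition,
the value $\varphi(f)$ depends only on $u$.
\end{definition}

The functions determined on $S$ clearly form a $\Q$--algebra.

\subsection{Parametric greatest common divisors and their codes.}
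\label{model}

Let $U:=(U_1\klk U_r)$, and let $\cB=\{B_1\klk B_s\}\subset\Q[U,Y]$ be a
system with nonempty zero set $V\subset\A^r\times\A^1$. Denote by $\pi$
the projection onto $\A^r$. Assume that $S:=\overline{\pi(V)}$ is
irreducible and that the images $b_1\klk b_s\in\Q[S][Y]$ of
$B_1\klk B_s$ are not all zero. Let $h\in\Q(S)[Y]$ be their monic
greatest common divisor, and let $\widehat h$ be the monic squarefree
polynomial with the same roots as $h$.

If $h$ has positive degree and its coefficients are determined on $S$,
it is called the {\em parametric greatest common divisor} of $\cB$. If
$\widehat h$ has these properties, it is called the {\em generically
squarefree parametric greatest common divisor} of $\cB$.

A (branching--free, essentially division--free) {\em algorithm computing
$\widehat h$} is given by functions $\theta_1\klk\theta_m\in\Q(S)$, each
determined on $S$, such that
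\begin{equation}\label{code}
\widehat h\in\Q[\theta_1\klk\theta_m][Y].
\end{equation}
The values of $\theta_1\klk\theta_m$ at $u\in S$ form the {\em code} of
the output for the instance $u$, and $m$ is the {\em size} of the
output. Condition (\ref{code}) expresses that the encoding is {\em
holomorphic}: the coefficients of the output are polynomial functions of
its code. The cost of computing or of decoding a code is not counted.

\section{A paradigmatic surface.}\label{surface}

Fix an integer $d\ge2$, write $X:=(X_1,X_2)$, and put
$M_j:=X_1^{d-j}X_2^j$ for $0\le j\le d$. From now on $S$ denotes the
closure of the image of
$$\nu:=(M_0,M_1,M_d):\A^2\to\A^3.$$
The variety $S$ is irreducible and defined over $\Q$. By the
substitution $U=\nu(X)$ we identify $\Q[S]$ with $\Q[M_0,M_1,M_d]$ and
$\Q(S)$ with a subfield of $\Q(X)$, and likewise over $\C$. The
polynomial to be encoded is
\begin{equation}\label{P}
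P:=Y^{d+1}-(X_1Y+X_2)^d=Y^{d+1}-\sum_{j=0}^d\binom dj M_j\,Y^{d-j}.
\end{equation}

\begin{lemma}\label{determined}
The monomials $M_0\klk M_d$, and hence the coefficients of $P$, belong
to $\Q(S)$ and are determined on $S$.
\end{lemma}

\begin{proof}
We have
$$M_j=M_0\,(M_1/M_0)^j\qquad\text{and}\qquad M_j^d=M_0^{d-j}M_d^j.$$
The first identity shows that $M_j\in\Q(S)$. A place $\varphi$ centred
at $(u_1,u_2,u_3)\in S$ sends $M_0,M_1,M_d$ to $u_1,u_2,u_3$. If
$u_1\neq0$, the first identity gives $\varphi(M_j)=u_1(u_2/u_1)^j$. If
$u_1=0$, the second gives $\varphi(M_j)=0$ for $j<d$, while
$\varphi(M_d)=u_3$.
\end{proof}

\begin{lemma}\label{gap}
If $\theta\in\Q(S)$ is finite on $S$, then $\theta$ is a polynomial in
$X$ without terms of degree $1\klk d-1$.
\end{lemma}

\begin{proof}
Write $\theta=p/q$ with coprime $p,q\in\C[X]$, and suppose that $q$ is
not constant. Then $q$ divides no power of $p$, so the Nullstellensatz
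yields a point $x=(x_1,x_2)\in\A^2$ with $q(x)=0$ and $p(x)\neq0$.
Compose the evaluation $X_2\mapsto x_2$, from $\C(X_1)(X_2)$ to
$\C(X_1)\cup\{\infty\}$, with the evaluation $X_1\mapsto x_1$. The
result is a place of $\C(X)$ which sends each $f\in\C[X]$ to $f(x)$.
Its restriction to $\C(S)$ is centred at $\nu(x)$ and sends $\theta$ to
$\infty$, a contradiction. Thus $\theta$ is a polynomial.

Let $\zeta$ be a primitive $d$--th root of unity. The substitution
$X\mapsto\zeta X$ fixes $M_0,M_1,M_d$, and therefore $\theta$. As it
multiplies a term of degree $k$ by $\zeta^k$, only degrees divisible by
$d$ occur in $\theta$.
\end{proof}

\begin{proposition}\label{bound}
Let $\theta_1\klk\theta_m\in\Q(S)$ be finite on $S$, and suppose that
$P\in\Q[\theta_1\klk\theta_m][Y]$. Then $m\ge d+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{gap} there are constants $\alpha_i$ and forms $L_i$ of
degree $d$ in $X$ (possibly zero) such that
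$$\theta_i-\alpha_i=L_i+\text{terms of degree greater than }d.$$
Every element of $\Q[\theta_1\klk\theta_m]$ is a polynomial in these
differences, and a product of two or more of them has no terms of degree
less than $2d$. Hence the homogeneous part of degree $d$ of any such
element is a linear combination of $L_1\klk L_m$. By (\ref{P}) this
applies to $M_0\klk M_d$. So the span of $L_1\klk L_m$ contains $d+1$
distinct monomials, and $m\ge d+1$.
\end{proof}

\section{The complexity of universal elimination.}\label{elimination}

\subsection{An elimination problem with three parameters.}

Let $n\ge1$, $d:=2^n+1$ and $U:=(U_1,U_2,U_3)$. We write
(\ref{formula}) without large exponents, using new variables $Z_{i,k}$
for $1\le i\le4$ and $0\le k\le n$. Let $\Phi_n(U,Y)$ be the conjunction
of the equations
\begin{gather*}
Z_{1,0}=X_1,\qquad Z_{2,0}=X_2,\qquad Z_{3,0}=Y,\qquad
Z_{4,0}=X_1Y+X_2,\\
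Z_{i,k}=Z_{i,k-1}^2\qquad(1\le i\le4,\ 1\le k\le n),\\
U_1=X_1Z_{1,n},\quad U_2=X_2Z_{1,n},\quad U_3=X_2Z_{2,n},\quad
Y^2Z_{3,n}=Z_{4,0}Z_{4,n},
\end{gather*}
preceded by existential quantifiers over $X_1$, $X_2$ and all $Z_{i,k}$.
These are $4n+8$ equations of degree at most three, each with at most
three terms, all with coefficient one. Therefore $\Phi_n$ has length
$|\Phi_n|=O(n)$ in both the sparse and the arithmetic circuit
representation.\footnote{As in \cite{CGHMP03}, a variable counts as one
symbol. Writing out indices or full exponent vectors leaves the length
polynomial in $n$, which suffices to exclude polynomial time.}

The first two lines force $Z_{i,n}=Z_{i,0}^{d-1}$. Hence $\Phi_n$ is
equivalent to (\ref{formula}) and defines the set
$$W:=\{(\nu(x),y)\,;\ x\in\A^2,\ y\in\A^1,\ P(x,y)=0\}.$$

\begin{lemma}\label{gcd}
Let $\cB=\{B_1\klk B_s\}\subset\Q[U,Y]$ be any system whose zero set $V$
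is the closure of $W$. Then $\overline{\pi(V)}=S$, both parametric
greatest common divisors of $\cB$ exist, and $\widehat h=P$.
\end{lemma}

\begin{proof}
Since $P$ is monic of positive degree in $Y$, we have
$\pi(W)=\nu(\A^2)$. Thus $W\subset V\subset S\times\A^1$ and
$\overline{\pi(V)}=S$. Under our identification, $b_i=B_i(\nu(X),Y)$.

The binomial $Y^{d+1}-X_2^d$ is irreducible, since its exponents are
coprime, and the automorphism $X_2\mapsto X_1Y+X_2$ of $\Q[X,Y]$ carries
it to $P$. By Gauss's Lemma, $P$ is irreducible over $\Q(X)$, and hence
over $\Q(S)$. Each $b_i$ vanishes at all zeroes of $P$ in
$\A^2\times\A^1$, because $B_i$ vanishes on $W$. By the Nullstellensatz,
$P$ divides a power of $b_i$, and so it divides $b_i$. Division with
remainder shows that the quotient lies in $\Q(S)[Y]$.

For the converse, consider
$$G:=U_1^{d-1}Y^{d+1}-(U_1Y+U_2)^d,\qquad\text{for which}\qquad
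G(\nu(X),Y)=M_0^{d-1}P.$$
This polynomial vanishes on $W$, and hence on $V$. By the
Nullstellensatz, some power $G^e$ lies in the ideal $(B_1\klk B_s)$.
Substituting $U=\nu(X)$, we find that $M_0^{e(d-1)}P^e$ lies in the
ideal $(b_1\klk b_s)$ of $\Q[S][Y]$. So the $b_i$ are not all zero, and
$h$ divides $P^e$ in $\Q(S)[Y]$.

Thus $h$ is a positive power of the irreducible polynomial $P$, and
$\widehat h=P$. By Lemma \ref{determined}, the coefficients of $h$ and
$\widehat h$ are determined on $S$.
\end{proof}

\subsection{The lower bound for universal procedures.}

Let $\cP$ be an elimination procedure for the theory of algebraically
closed fields of characteristic zero with constants $0,1$. It comes with
an output data structure, which encodes polynomials holomorphically, and
with a monotone sequential time measure $\cT$. The hypotheses of
\cite[Section 5.4]{CGHMP03} are the following. In them, the polynomials
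of $\Phi$ are given in the input representation of $\cP$, and all others
in its output data structure.

\begin{itemize}
\item[(1)] From a prenex existential formula $\Phi$, the procedure
computes an equivalent quantifier--free formula $\Psi$ with
$|\Psi|\le\cT(|\Phi|)$.
\item[(2)] From a quantifier--free formula $\Xi$, it computes a system
of polynomials over $\Q$, of size at most $\cT(|\Xi|)$, whose zero set
is the closure of the set defined by $\Xi$.
\item[(3)] From a system $\cB$ which has a generically squarefree
parametric greatest common divisor $\widehat h$, it produces an
algorithm $\theta_1\klk\theta_m$ computing $\widehat h$ in the sense of
Section \ref{model}, with output size $m\le\cT(|\cB|)$.
\end{itemize}

Assume these conditions. Applying (1) to $\Phi_n$ gives a
quantifier--free formula $\Psi_n$ which defines $W$. Applying (2) to
$\Psi_n$ gives a system $\cB_n$ with zero set $\overline W$. By Lemma
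\ref{gcd} we may apply (3) to $\cB_n$. This gives functions
$\theta_1\klk\theta_m$, finite on $S$, with
$P\in\Q[\theta_1\klk\theta_m][Y]$. Proposition \ref{bound} and the
monotonicity of $\cT$ now yield
$$2^n+2=d+1\le m\le\cT(|\cB_n|)\le\cT(\cT(|\Psi_n|))
\le\cT(\cT(\cT(|\Phi_n|))).$$
If $\cT$ were a polynomial, the right hand side would grow only
polynomially in $n$, which is impossible. Note that we used only the
finiteness of the $\theta_i$, and not the uniqueness of their values.
We have proved the following statement, whose first paragraph is
\cite[Theorem 4]{CGHMP03}.

\begin{theorem}\label{main}
Consider a universal elimination procedure $\cP$ for algebraically
closed fields of characteristic zero with constants $0,1$, whose inputs
are prenex existential formulas in arithmetic circuit or in sparse
representation. If $\cP$ and its sequential time measure $\cT$ satisfy
conditions {\rm(1)}, {\rm(2)} and {\rm(3)}, then $\cT$ cannot be a
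polynomial function.

More precisely, there is a constant $c$ such that
$$\cT(\cT(\cT(cn)))\ge2^n+2\qquad\text{for all }n\ge1.$$
Both assertions remain true if the functions $\theta_1\klk\theta_m$ of
condition {\rm(3)} are only required to be finite on $S$.
\end{theorem}

The corresponding estimate in \cite{CGHMP03} is
$\cT(\cT(\cT(cn^2)))\ge2^n$.

\section{Conclusions.}

Because the example is explicit, one can see where its cost arises.
Proposition \ref{bound} is sharp, since by Lemma \ref{determined} the
monomials $M_0\klk M_d$ form an admissible code of size $d+1$.

The cost is due to condition (3). To see this, note that
$U_2^d=U_1^{d-1}U_3$ is an equation for $S$. Indeed, it holds on the
image of $\nu$, and each of its solutions $u$ equals some $\nu(x)$: take
$x_1^d=u_1$, and then $x_2=u_2/x_1^{d-1}$ if $u_1\neq0$, or $x_2^d=u_3$
if $u_1=0$. The proof of Lemma \ref{gcd} used only the inclusions
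$W\subset V\subset(S\times\A^1)\cap\{G=0\}$. It therefore applies to the
two polynomials $U_2^d-U_1^{d-1}U_3$ and $G$, which have circuits of
size $O(n)$. For a procedure which accepts circuits in its third task,
condition (3) alone thus forces exponential time.

Quantifier elimination itself is easy for this example, because $\Phi_n$
is equivalent to
$$U_2^d=U_1^{d-1}U_3\ \wedge\
\big((U_1\neq0\wedge G=0)\ \vee\ (U_1=0\wedge Y^{d+1}=U_3)\big),$$
a formula of circuit size $O(n)$. A single branching therefore reduces
the size of the answer from exponential to linear. Like the original
result, Theorem \ref{main} measures the price of avoiding branchings at
degenerate parameters. It gives no lower bound for procedures which are
only required to satisfy condition (1).

\end{document}
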